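# A self-consistent running gluon mass in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornwall estimated the d=3 Pinch Technique (PT) gluon mass as $m\approx Ng^2/(2.48\pi)$, using a truncation called the vertex paradigm. He kept the mass constant, since he had no way to preserve the Ward identity otherwise, and took the 3-gluon vertex in the gap equation from a scalar model. We remove both approximations. For an arbitrary running input mass we construct a one-dressed-loop vertex that obeys the Ward identity exactly, and we find the output propagator in closed form. The identity also fixes, at all momenta, the part of this vertex that enters the gap equation. We prove that the resulting non-linear system has a tachyon-free solution whose input and output running masses agree, with $m^2(p)\sim1/p^2$. Every tachyon-free running mass exceeds $Ng^2/(5.54\pi)$ somewhere, and every solution with $m(p)\le m(0)$ has a propagator bulge. For constant mass the corrected gap equation has exactly one solution, $m\approx Ng^2/(3.1\pi)$. These results concern the one-dressed-loop truncation, not the full gauge theory.

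## I. Introduction: The running-mass problem in d=3

We study mass generation in Euclidean d=3 pure-glue $SU(N)$ gauge theory, using the PT in its background Feynman-gauge form [2]. With $\widehat\Delta(p)$ the scalar function of the PT propagator, define a mass $m$ and a number $\zeta$ by

$$m^2=\widehat\Delta^{-1}(0),\qquad m=\frac{Ng^2}{\zeta\pi}.\tag{1}$$

By a *bulge* we mean that $\widehat\Delta(p)>\widehat\Delta(0)$ for some $p$. A bulge rules out a non-negative spectral function.

Gauge-invariant d=3 gap equations have been solved at one loop [5] and two loops [6] by resumming a constant mass and imposing a pole condition. A Hamiltonian approach gives the mass parameter $Ng^2/2\pi$ [7]. In Landau gauge there are constant-mass fits to lattice data [8] and numerical solutions of much larger truncations [9]. Running masses are familiar from d=4 studies of the Schwinger mechanism [10], where the vertex is usually reconstructed from the propagators or taken from other data.

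The vertex paradigm [3,4] instead computes the vertex from a loop and obtains the propagator from the Ward identity. Its application to d=3 by Cornwall [1] is the work closest to ours. It gave $\zeta\approx2.48$ and left two problems open. First, the Ward identity could be maintained only for a constant input mass, although the gap equation returns a running one. Second, the vertex in the gap equation was a scalar-theory model with a fitted coefficient.

### A. Results

1. The Ward identity can be maintained for any running mass. The output propagator is Eq. (10).
2. The gap equation closes on the propagator, with no model form factor and no fitted number. It is Eq. (13).
3. These equations have a tachyon-free solution in which the whole mass function reproduces itself.
4. The absence of a tachyon forces $\sup_p m(p)>Ng^2/(5.54\pi)$, whatever the gap equation. Every solution with $m(p)\le m(0)$ has a bulge.
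5. In the constant-mass approximation the solution is unique and obeys $3.0<\zeta<3.2$.

We know of no earlier solution of either problem. Several of our tools are borrowed. Writing momentum-dependent dressings as functions of covariant Laplacians is common in background-field work [11]. The phase in Eq. (9) is Bode's [12]. Fixed-point theorems in cones have been applied to the quark gap equation [13].

### B. Plan of the paper

Section II states what a solution must satisfy. Sections III and IV construct the vertex, the propagator and the gap equation. Section V treats self-consistency, Sec. VI comments on the Landau gauge, and Sec. VII summarizes. Appendix A proves existence, and Appendix B solves the constant-mass equation.

## II. Critical requirements

Write $M(p)=m^2(p)$ and split the inverse propagator as in [1]:

$$f(p)\equiv\widehat\Delta^{-1}(p)=K(p)+M(p),\qquad K(0)=0,\qquad G(p)\equiv K(p)/p^2 .\tag{2}$$

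The vertex splits correspondingly into $G_{ijl}+V_{ijl}$. The part $V_{ijl}$ carries the massless Nambu-Goldstone (NG) poles and accounts for $M$ in the Ward identity. It is already known for a running mass [8,14]. The difficulty lies in the pole-free part, which must obey

$$p_{1i}G_{ijl}(p_1,p_2,p_3)=K(p_2)P_{jl}(p_2)-K(p_3)P_{jl}(p_3),\tag{3}$$

where $P_{ij}(p)=\delta_{ij}-p_ip_j/p^2$.

We require three things of a solution:

1. The loop vertex satisfies Eq. (3).
2. There is no tachyon: $f(p)>0$ for all $p\ge0$.
3. The function $M$ used in the loop is the one returned by the gap equation.

Throughout, $M$ is continuous and non-negative with $M(0)>0$. It is twice differentiable for $p>0$, and $M$, $pM'$ and $p^2M''$ are bounded. We call such a function *admissible*.

## III. The running-mass vertex paradigm—Step 1: The vertex

### A. Inputs

As in [1], gluons and ghosts share one input propagator, now $1/h(p)$ with

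$$h(p)=p^2+M(p).$$

Let $D_i$ be the adjoint covariant derivative in the background $A$. The ghost and gluon operators are $H_0=-D^2$ and $(H_1)_{ij}=-D^2\delta_{ij}-2[D_i,D_j]$. With $\varphi(p^2)=\ln h(p)$, define

$$\Gamma[A]=S_{YM}[A]+\tfrac12{\rm Tr}\,\varphi(H_1)-{\rm Tr}\,\varphi(H_0).\tag{4}$$

The quadratic term of $\Gamma$ defines $K$, and the cubic term defines the Bose-symmetric vertex $G_{ijl}$. For constant $M$ these are the pole-free functions of [1,4].

Equation (4) is the one-loop action built on the kinetic operators $e^{\varphi(H)}$. The input vertex between lines $k$ and $k'$ is therefore the usual background vertex times $[h(k)-h(k')]/(k^2-k'^2)$. Its divergence is $h(k)-h(k')$, as a running mass requires. Gauge invariance does not fix the transverse parts of the input vertices, and Eq. (4) is our choice for them.

### B. The Ward identity

Put $r(z)=\varphi'(z)$ and define divided differences by $r[z]=r(z)$ and

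$$(z_n-z_0)\,r[z_0,\dots,z_n]=r[z_1,\dots,z_n]-r[z_0,\dots,z_{n-1}].\tag{5}$$

Write either operator as $H=-\partial^2+W$. The standard expansion of a function of an operator reads, in momentum space,

$$r(H)=\sum_{n\ge0} r[k_0^2,\dots,k_n^2]\,W_{k_0k_1}\cdots W_{k_{n-1}k_n},\tag{6}$$

with intermediate momenta integrated. Since $\delta\,{\rm Tr}\,\varphi(H)={\rm Tr}\,r(H)\delta H$, the Feynman rule is simple. Keep the numerators of the constant-mass graphs and replace

$$\prod_{a=1}^n\frac1{k_a^2+m^2}\ \longrightarrow\ (-1)^{n-1}\,r[k_1^2,\dots,k_n^2].\tag{7}$$

A gauge transformation gives $\delta H=[H,\omega]$, so the trace changes by ${\rm Tr}\,\omega[r(H),H]$. By Eq. (6), the coefficient of the product of $n$ factors $W$ in this commutator is

$$(k_n^2-k_0^2)\,r[k_0^2,\dots,k_n^2]+r[k_0^2,\dots,k_{n-1}^2]-r[k_1^2,\dots,k_n^2].$$

This vanishes by Eq. (5). Hence $\Gamma$ is gauge-invariant order by order in $A$. The first two orders say that the self-energy is transverse and that Eq. (3) holds.

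Cyclicity of the trace involves shifts of the loop momentum. To justify them, write $r=(z+m^2)^{-1}+\tilde r$. The rule (7) is linear in $r$, and the first term gives the dimensionally regularized constant-mass graphs. For admissible $M$, the remainder $\tilde r$ is locally Lipschitz and is $O(1/z)$ at small $z$. At large $z$ we have $\tilde r=O(z^{-2})$ and $\tilde r'=O(z^{-3})$. Its two- and three-point graphs therefore converge absolutely at generic external momenta.

### C. The output propagator

Applying (7) to the background Feynman-gauge self-energy gives

$$\Pi_{ij}=Ng^2\!\int\!\frac{d^3k}{(2\pi)^3}\Big\{r[k^2,(k+p)^2]\Big(4p^2P_{ij}+\tfrac12(2k+p)_i(2k+p)_j\Big)+\delta_{ij}\,r(k^2)\Big\}.\tag{8}$$

In d=3 this can be expressed through the single function

$$\chi(k)=\frac1{2\pi}\int_0^\infty\! dq\,\frac{d\ln h}{dq}\ln\Big|\frac{q+k}{q-k}\Big|=\frac1{2\pi}\int_0^\infty\!\frac{dx}{\sinh x}\,\ln\frac{h(ke^x)}{h(ke^{-x})}.\tag{9}$$

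The two forms differ by an integration by parts.

Contract Eq. (8) with $P_{ij}/2$ to get $K-p^2=Ng^2(4p^2B_1+B_2)$. Here $B_1$ is the integral of $r[k^2,(k+p)^2]$, and $B_2$ is that of $k_\perp^2r[k^2,(k+p)^2]+r(k^2)$. The symmetry $k\to-k-p$ lets us replace the divided difference by the principal value of $-2r(k^2)/(p^2+2k\cdot p)$. With $L=\ln|(2k+p)/(2k-p)|$, the angular integrals give

$$pB_1=-\frac1{4\pi^2}\int_0^\infty\! dk\,k\,rL,\qquad pB_2=\frac1{2\pi^2}\int_0^\infty\! dk\,k^2r\Big[\frac p2-\frac{4k^2-p^2}{8k}L\Big].$$

Since $2kr=d\ln h/dk$, we have $pB_1=-\chi(p/2)/4\pi$. The $p$-derivative of the square bracket is $pL/4k$, so $(pB_2)'=p\chi(p/2)/8\pi$. Also $pB_2$ vanishes at $p=0$. Therefore

$$\boxed{\,K(p)=p^2-\frac{Ng^2}{\pi}S(p),\qquad S(p)=p\,\chi(p/2)-\frac1{8p}\int_0^p\! dq\,q\,\chi(q/2).\,}\tag{10}$$

There are two checks. At large momentum $\chi\to\pi/2$, giving the perturbative result $K\simeq p^2-\frac{15}{32}Ng^2p$. For constant mass $\chi(k)=\arctan(k/m)$, and

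$$S=\Big(\frac{15p}{16}-\frac{m^2}{4p}\Big)\arctan\frac p{2m}+\frac m8,\tag{11}$$

which reproduces the output propagator of [1].

## IV. The running-mass vertex paradigm—Step 2: The gap equation

The gap equation of [1] is a one-loop Bethe-Salpeter equation for the mixing of a gluon $(p,i)$ with the NG scalar. The external gluon meets two internal ones, of momenta $k=p+q$ and $q$. The second turns into an NG scalar through the mixing amplitude, which is proportional to $q_j$. That scalar then absorbs the first gluon at a vertex proportional to $(p-q)_l$.

The 3-gluon vertex thus appears only through its divergence. Projecting on $p_i$ and using Eq. (3), we find, up to the overall sign convention,

$$p_i\,q_j\,G_{ijl}\,(p-q)_l=K(k)\,p_iP_{il}(k)(2p-k)_l=2G(k)\,p^2q^2\sin^2\theta,\tag{12}$$

where $\theta$ is the angle between $p$ and $q$. For $G=1$ this is the projected numerator of [1], and the factor $q^2$ cancels the NG pole. Dressing the vertex multiplies the graph by exactly $G(k)$, at every $p$. The $p=0$ case is the soft Ward identity of [1,3].

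We keep the remaining prescriptions of [1]. The pole part $V_{ijl}$ is omitted, both gluon lines carry the output propagator, and the two vertices carry the same form factor. We take the amplitude proportional to $m^2(p)$, the reading under which it has the falloff required in [1]. With the normalization of [1],

$$\boxed{\,M(p)=2Ng^2\!\int\!\frac{d^3q}{(2\pi)^3}\,\sin^2\theta\ \frac{G^2(k)\,M(q)}{f(k)\,f(q)},\qquad k=|p+q|.\,}\tag{13}$$

Setting $p=0$ and freezing $M$ gives back the dressed gap equation of [1],

$$1=\frac{4Ng^2}{3}\int\!\frac{d^3q}{(2\pi)^3}\,G^2(q)\,\widehat\Delta^2(q).\tag{14}$$

Now, however, $G$ is fixed by Eq. (10). For constant mass it has $G(0)=1-23\zeta/48$, which is $-0.19$ at $\zeta=2.48$. The model form factor used in [1] is about $+\frac12$ there, so it violates the Ward identity. It was made positive partly to avoid a tachyon. That is unnecessary, because at a zero of $G$ Eq. (2) gives $f=M>0$.

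## V. The running-mass vertex paradigm—Step 3: Self-consistency

From here on we use units in which $Ng^2=\pi$, so that $\zeta=1/m$.

### A. A solution exists

*There is an admissible $M>0$ that solves Eqs. (9), (10) and (13), with $f(p)\ge c\,(1+p^2)$ for some $c>0$. At large momentum,*

$$p^2M(p)\ \longrightarrow\ \frac{4Ng^2}{3}\int\!\frac{d^3q}{(2\pi)^3}\,M(q)\,\widehat\Delta(q),\tag{15}$$

*and this limit is finite and positive.*

The power in Eq. (15) is the one required by the operator product expansion [15]. Appendix A gives the proof. The main danger is that the negative self-energy drives $f$ to zero. The gap equation prevents this, because it bounds an integral of $1/f$ over every momentum range. The feedback of $M$ on the self-energy is controllable because $\chi$ depends on $M$ only through a logarithm.

### B. A lower bound on the mass

*Let $M$ be admissible with $M\le\bar m^2$, and suppose that $f>0$. Then, without use of the gap equation,*

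$$\bar m\ \ge\ \frac{161}{428}\Big[\frac34-\frac{1+\ln2}{2\pi}\Big]\frac{Ng^2}{\pi}\ >\ \frac{Ng^2}{5.54\,\pi}.\tag{16}$$

To show this, define for ${\rm Re}\,s>0$

$$\ln J(s)=\frac s\pi\int_0^\infty\!\frac{dq\,\ln h(q)}{q^2+s^2}.\tag{17}$$

For constant mass $J=s+m$. In general $J(0^+)=m$, and $s\le J(s)\le s+\bar m$ for real $s$. On the imaginary axis $|J(ik)|^2=h(k)$ and $\arg J(ik)=\chi(k)$. Put $\ell(q)=\ln(1+M/q^2)$. Differentiating Eq. (17), and also the dispersion relation for $\ln J$ in terms of its imaginary part, gives

$$\gamma(s)\equiv\frac{sJ'}J=1-\frac s\pi\int_0^\infty\! dq\,\frac{(s^2-q^2)\,\ell(q)}{(q^2+s^2)^2}=\frac{4s^2}\pi\int_0^\infty\!\frac{k\,\chi(k)\,dk}{(k^2+s^2)^2}.\tag{18}$$

Take $s=\bar m$ in the first form. The region $q>s$ only increases $\gamma$, so

$$\gamma(\bar m)\ge1-\frac1\pi\int_0^1\! dx\,\frac{1-x^2}{(1+x^2)^2}\ln\Big(1+\frac1{x^2}\Big)=\frac34-\frac{1+\ln2}{2\pi}.$$

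Next let $y(p)=p\chi(p/2)$. The condition $f>0$ implies

$$y(p)<p^2+\bar m^2+\frac1{8p}\int_0^p\! dq\,y(q).$$

Iterating gives $y\le\frac{24}{23}p^2+\frac87\bar m^2$, that is, $\chi(k)\le\frac{48}{23}k+\frac47\bar m^2/k$. The second form of Eq. (18) then gives

$$\gamma(\bar m)\le\Big(\frac{48}{23}+\frac47\Big)\bar m=\frac{428}{161}\,\bar m.$$

Combining the two bounds on $\gamma(\bar m)$ proves Eq. (16).

### C. The bulge is forced

*If a solution has $M(p)\le m^2$ for all $p$, then $G(p)<0$ on some interval, and there $\widehat\Delta(p)>\widehat\Delta(0)$.*

Suppose instead that $K\ge0$ everywhere. At $p=0$, Eq. (13) reads

$$3m^2=\frac2\pi\int_0^\infty\!\frac{dq}{q^2}\,\frac{MK^2}{(K+M)^2}.$$

The last fraction is at most $K/4$, and also at most $m^2$. Average these two bounds with weights $16m^2/(q^2+16m^2)$ and $q^2/(q^2+16m^2)$. The result is

$$12m^2\le Q+m,\qquad Q=\frac2\pi\int_0^\infty\! dq\,K(q)\Big[\frac1{q^2}-\frac1{q^2+16m^2}\Big].\tag{19}$$

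Equations (10) and (18) give the identity

$$\frac2\pi\int_0^\infty\!\frac{8s^2K(q)\,dq}{(q^2+4s^2)^2}=2s-\gamma(s)+\frac18\int_0^1\! dv\,v\,\gamma(vs).$$

Integrate it with $ds/s$ from $0$ to $2m$. Since $K\ge0$ the integrals may be interchanged, and

$$Q=4m-\ln\frac{J(2m)}m+\frac18\int_0^1\! dv\,v\ln\frac{J(2mv)}m\ \le\ 4m-\ln2+\frac3{64}\ln3 .$$

Here we used $s\le J(s)\le s+m$. Equation (19) now requires $12m^2-5m+0.64\le0$, which is impossible because the discriminant is negative. So $K<0$ somewhere, and at such momenta $f<M\le m^2$.

### D. The constant-mass value

For comparison with [1] we now freeze the mass and use Eq. (14). With $x=p/2m$, Eq. (11) gives

$$F(x)\equiv\frac f{m^2}=1+4x^2-\zeta u(x),\qquad u(x)=\frac{15}8x\arctan x+\frac18\Big(1-\frac{\arctan x}x\Big).\tag{20}$$

Since $q^2G\widehat\Delta=1-1/F$, the gap equation becomes

$$\zeta\,I(\zeta)=3\pi,\qquad I(\zeta)=\int_0^\infty\!\frac{dx}{x^2}\Big(1-\frac1F\Big)^2.\tag{21}$$

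Appendix B proves that *Eq. (21) has exactly one tachyon-free solution, and that $3.0<\zeta<3.2$.* A hand quadrature locates it at

$$m\approx\frac{Ng^2}{3.1\,\pi}\approx0.10\,Ng^2 .\tag{22}$$

This is 20% below the estimate of [1]. The propagator rises to about three times its zero-momentum value near $p=1.8\,m$. The interval for $\zeta$ brackets the solution of Eq. (21); it does not include the truncation error.

## VI. Relation to the Landau gauge

Lattice simulations in d=3 Landau gauge show both a propagator bulge and a sign change in the 3-gluon vertex [16]. This agrees qualitatively with Sec. V C.

We do not convert Eq. (22) into a Landau-gauge mass. The background-quantum identity connects the Landau propagator to the background *Landau*-gauge propagator. In d=3 that differs from the PT propagator already at one loop, where $23/2$ replaces the coefficient 15 [8]. Landau-gauge data therefore do not directly test either value of $\zeta$.

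## VII. Summary and conclusions

Replacing products of propagators by divided differences of $d\ln h/dp^2$ preserves the ghost-free Ward identity for any running mass. The algebra behind this does not depend on the dimension. In d=3 the self-energy is given by the phase $\chi$, and the Ward identity supplies the vertex in the gap equation. The closed system has a tachyon-free solution whose running mass reproduces itself and has the correct ultraviolet falloff.

The one-dressed-loop truncation and the prescriptions of Sec. IV remain assumptions. As in [1], self-consistency is imposed on the mass; we have not recycled the full output propagator into Eq. (4). For the running solution we have not proved uniqueness or the inequality $m(p)\le m(0)$, and we have not computed $m(0)$.

## Appendix A: Existence of the running solution

### 1. Setting

Define $w=K^2/(k^2f)$ and $\psi=M/f$. In terms of the lengths $q$ and $k$, the right side of Eq. (13) is

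$$\mathcal TM(p)=\frac1{2\pi p}\iint dq\,dk\ \sigma\,w(k)\,\psi(q),\qquad \sigma=\frac{4q^2k^2-(p^2-q^2-k^2)^2}{4p^2qk}.\tag{A1}$$

The integral runs over triangles with sides $p,q,k$. At fixed $q$ the range of $k$ has length $2\min(p,q)$, and likewise with $q$ and $k$ interchanged.

The weight $\sigma=(q/k)\sin^2\theta$ is the product of the sines of the two angles adjacent to the side $p$. Thus $0\le\sigma\le1$, and $\sigma$ vanishes on the boundary. Direct differentiation gives $|p\,\partial_p\sigma|\le4$. Hence

$$\mathcal TM+p\,|(\mathcal TM)'|\le\frac1p\iint dq\,dk\ w(k)\psi(q).\tag{A2}$$

Deform the problem to

$$M=\tau\,\mathcal TM+1-\tau,\qquad K=p^2-tS.\tag{A3}$$

First raise $\tau$ from 0 to 1 at $t=0$, and then raise $t$ from 0 to 1 at $\tau=1$. Let $\lambda\in[0,1]$ parametrize this path.

We use homotopy invariance of the fixed-point index [17, Sec. 11] in the following form. Let $\mathcal C$ be a closed convex set in a Banach space, and let $U$ be bounded and relatively open in $[0,1]\times\mathcal C$. Let $\Phi:\bar U\to\mathcal C$ be continuous with relatively compact image, and suppose $\Phi(\lambda,M)\ne M$ on the relative boundary of $U$. If $\Phi(0,\cdot)$ is a constant $M_0$ with $(0,M_0)\in U$, then $\Phi(1,\cdot)$ has a fixed point.

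Take for $\mathcal C$ the non-negative continuous functions on $[0,\infty]$ with finite norm

$$\|M\|=\sup|M|+\sup\frac{|M(p)-M(p')|}{|\ln(p/p')|^{1/2}}.$$

Let $\Phi$ be the right side of Eq. (A3). Define $U_\epsilon$ by

$$\|M\|<1/\epsilon,\qquad \inf\frac{h}{1+p^2}>\epsilon,\qquad \inf\frac{f}{1+p^2}>\epsilon .$$

Under the first two conditions, the logarithm in the second form of Eq. (9) is $O(x+\sqrt x)$ uniformly. So $\chi$ is bounded, is equicontinuous in $\ln k$, and depends continuously on $M$ in the supremum norm. In particular $U_\epsilon$ is open.

On $\bar U_\epsilon$, $w$ is bounded and $\psi=O(1/(1+q^2))$. The right side of Eq. (A2) is then $O(\ln(2+p)/(1+p))$. As $p\to0$, equicontinuity of $w$ on compact subsets of $k>0$ makes $\mathcal TM(p)$ tend uniformly to $\frac2{3\pi}\int w\psi\,dq$. The Arzelà-Ascoli theorem gives compactness in the supremum norm. The uniform bound on $p(\mathcal TM)'$ upgrades this to the norm $\|\cdot\|$. Continuity follows from dominated convergence and this compactness.

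It remains to bound the solutions of Eq. (A3) independently of $\epsilon$. Below, $C$ and $c$ are positive numbers independent of $\epsilon$, $\lambda$ and the solution.

### 2. A bound supplied by the gap equation

Every solution is strictly positive. Indeed $\psi>0$ near $q=0$ and $w>0$ at large $k$, so $M>0$ at large $p$. Then $\psi>0$ at large $q$, so $M>0$ everywhere.

Let $\tau\ge\frac12$ and $E_\rho=[\rho,3\rho/2]$. If all three sides lie in $E_\rho$, every angle has $|\cos|\le7/9$, so $\sigma>1/3$. Evaluate Eq. (A3) at the point where $M$ is smallest on $E_\rho$, keep only $q,k\in E_\rho$, and cancel that smallest value. This gives

$$\int_{E_\rho}\!w\,dk\ \int_{E_\rho}\!\frac{dq}f\le18\pi\rho .$$

Since $K/f=1-\psi$, the Schwarz inequality yields

$$\int_{E_\rho}|1-\psi|\,dq\le12\rho^{3/2}.\tag{A4}$$

### 3. Upper bound on the mass

The quantity

$$X=2+\sup_p\frac{p}{1+p}\,(M+p|M'|)$$

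is finite by Eq. (A2). With $Y(p)=2X(1+p^{-3})$, the function $\ell=\ln(1+M/p^2)$ obeys $0\le\ell\le\ln(1+Y)$ and $|p\ell'|\le2Y$.

Now $\chi-\pi/2$ is given by Eq. (9) with $\ell$ in place of $\ln h$. Use the derivative bound for $x<1/Y(k)$ and the size bound for larger $x$. The result is $|\chi(k)|\le C\ln^2Y(k)$, and so

$$|S(p)|\le\Lambda\,(p+p^{3/4}),\qquad \Lambda=C\ln^2X\ge1.\tag{A5}$$

Put $R=4\Lambda$. Above $R$ we have $\frac12\le G\le\frac32$, so $w\le\frac32$ and $\psi\le\min(1,4X/q^2)$. Below $R$ we have $w=|G|\,|1-\psi|$ and $|G|\le2(R/k)^{5/4}$. Summing Eq. (A4) over $\rho=(2/3)^nR$, $n\ge1$, gives

$$\int_0^R\!w\,dk+\int_0^R\!\psi\,dq\le CR^{3/2}.$$

For $\tau<\frac12$ this bound is immediate, since then $t=0$ and $w,\psi\le1$.

Let $\Psi=\int_0^\infty\psi\,dq$. These estimates and Eq. (A2) give

$$\Psi\le CR^{3/2}+4\sqrt X,\qquad X\le3+CR^{3/2}\Psi .$$

Hence $X\le CR^3\le C\ln^6X$, which forces $X\le C$. It follows that $\Psi\le C$, and we may take $R$ to be a fixed number.

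### 4. Lower bound on the mass

If $\tau\le\frac12$ then $M\ge\frac12$. Otherwise take $\rho_0=48^{-2}$, for which Eq. (A4) gives $\int_{E_{\rho_0}}\psi\,dq\ge\rho_0/4$. The upper bound on $M$ gives $w(k)\ge c$ for $k\ge R$.

For $p\ge R+1$, keep only $q\in E_{\rho_0}$ in Eq. (A1). There $\int\sigma\,dk\ge cq^2/p$, so $M(p)\ge c/p^2$.

For $p\le R+1$, keep only $2R+1\le q\le2R+2$. There $\psi\ge c$ by the bound just found, and $\int\sigma\,dk\ge cp$. Together the two cases give

$$M(p)\ge c/(1+p^2).\tag{A6}$$

### 5. Absence of tachyons

Equations (A5) and (A6) give $f\ge c$ for $p\le p_1$, with $p_1>0$ a fixed number. For $p\ge R$ we have $f\ge p^2/2$.

On compact subsets of $p>0$, $\ln h$ has a bounded Lipschitz constant. Since $\chi$ is a Hilbert transform of $\ln h$, it has modulus of continuity $C\eta\ln(2/\eta)$ there, for separations $\eta\le1$. The same then holds for $f$ on $[p_1,R+1]$. For any $p_*\in[p_1,R]$, therefore,

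$$\int_0^1\!\frac{d\eta}{f(p_*)+C\eta\ln(2/\eta)}\le\int_{p_1}^{R+1}\!\frac{dq}f=\int_{p_1}^{R+1}\!\frac{\psi}{M}\,dq\le C .$$

The left side diverges as $f(p_*)\to0$. Hence $f\ge c(1+p^2)$ everywhere.

### 6. Conclusion of the proof

We now have $\psi\le C/(1+q^2)$ and $w\le C(1+k^{-1/2})$. For $p\le1$, integrating first over $q$ in Eq. (A2) gives $M+p|M'|\le C$. For $p\ge1$ the same follows from $X\le C$. Thus $\|M\|\le C$.

For small $\epsilon$, then, no solution lies on the boundary of $U_\epsilon$. At $\lambda=0$ the map is the constant $M_0=1$, which lies inside. So there is a solution at $\tau=t=1$.

To check admissibility, differentiate Eq. (A1) twice. We have $|p^2\partial_p^2\sigma|\le C(1+p^2/qk)$. Since $w$ is bounded and $\psi\le C/(1+q^2)$, the interior terms give a bounded contribution to $p^2M''$. The boundary terms contribute at most a constant times $\Psi$.

Finally, boundedness of $w$ gives $M(p)\le C\int d^3q\,\psi(q)/|p+q|^2$. Equation (A2) already gives $M=O(p^{-1/2})$, so $\psi=O(q^{-5/2})$. Then $M=O(p^{-3/2})$ and $\psi=O(q^{-7/2})$, which is integrable in d=3. The region $k<p/2$ contributes $O(p^{-5/2})$ to Eq. (13). In the rest $w(k)\to1$, and dominated convergence gives Eq. (15).

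## Appendix B: The constant-mass equation

Equation (20) gives the following values.

| $x$ | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 | 1.2 | 1.4 | 1.6 | 1.8 | 2.0 |
|---|---|---|---|---|---|---|---|---|---|---|
| $u$ | .0757 | .2915 | .6204 | 1.0317 | 1.4994 | 2.0049 | 2.5353 | 3.0825 | 3.6411 | 4.2076 |
| $F$, $\zeta=3.0$ | .933 | .766 | .579 | .465 | .502 | .745 | | | | |
| $F$, $\zeta=3.2$ | .918 | .707 | .455 | .259 | .202 | .344 | | | | |

### 1. The bracket

From $\arctan x/x=\int_0^1dv/(1+v^2x^2)$ we get

$$-\frac1{48}\le u''\le\frac{15}{4(1+x^2)^2}+\frac1{12}.$$

For $\zeta\le3.2$ it follows that $F''<8.1$, so $F$ lies at most $0.0405$ below its linear interpolation between grid points. It also follows that $F$ is convex for $x\ge0.6$. The table then shows that $F>0$ everywhere for $\zeta\le3.2$.

At $\zeta=3$ we have $1-1.75x^2\le F\le1$ on $[0,0.4]$. Further, $F\ge0.538$ on $[0.4,0.6]$, $F\ge0.424$ on $[0.6,1.2]$, and $F>\frac12$ beyond. These four ranges give

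$$I(3)<0.13+0.62+1.54+0.84<\pi .$$

At $\zeta=3.2$, convexity bounds $F$ from above by $0.455$, $0.259$ and $0.345$ on the three cells between $0.6$ and $1.2$. These cells alone give

$$I(3.2)>0.59+2.04+0.60>3\pi/3.2 .$$

So Eq. (21) has a root between 3.0 and 3.2.

### 2. Uniqueness

The tachyon-free values of $\zeta$ form an interval, and $F(1)>0$ requires $\zeta<3.34$. Split $I=I_++I_-$ according to the sign of $F-1$. Since $F\le1+4x^2$, we have $I_+\le\pi/2$. At any root $I=3\pi/\zeta>2.82$, so $I_->1.24$. Now

$$\zeta\,\partial_\zeta(1-1/F)^2=2(1-F)(1+4x^2-F)/F^3 .$$

This is at least $2(1-1/F)^2$ where $F<1$, and at least $-8x^2(F-1)/F^3$ where $F>1$. Use $(F-1)/F^3\le4/27$ for $x\le3$, and $F\ge12(x-\frac52)$ for $x\ge3$. At any root,

$$\frac{d(\zeta I)}{d\zeta}\ge I+2I_--8\Big(\frac49+\frac1{72}\Big)>1.6 .$$

Every root is therefore an upward crossing, so there is only one.

### 3. The approximate value

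Apply the trapezoid rule to the tabulated points, and Simpson's rule in $1/x$ to the range $x>2$, which contributes about $0.44$. This gives $\zeta I\approx9.1$ at $\zeta=3.10$ and $\zeta I\approx10.7$ at $\zeta=3.12$. Comparison with $3\pi\approx9.42$ gives Eq. (22).

## References

[1] J. M. Cornwall, *Exploring dynamical gluon mass generation in three dimensions*, arXiv:1510.03453.

[2] J. M. Cornwall, Phys. Rev. D **26**, 1453 (1982); J. M. Cornwall, J. Papavassiliou and D. Binosi, *The Pinch Technique and its Applications to Non-Abelian Gauge Theories* (Cambridge, 2011).

[3] J. M. Cornwall, arXiv:1211.2019.

[4] J. M. Cornwall, arXiv:1410.2214.

[5] W. Buchmüller and O. Philipsen, Nucl. Phys. B **443**, 47 (1995); G. Alexanian and V. P. Nair, Phys. Lett. B **352**, 435 (1995); J. M. Cornwall, hep-th/9710128.

[6] F. Eberlein, hep-ph/9804460; D. Bieletzki, K. Lessmeier, O. Philipsen and Y. Schröder, arXiv:1203.6538.

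[7] D. Karabali, C. Kim and V. P. Nair, Nucl. Phys. B **524**, 661 (1998); V. P. Nair, arXiv:2608.10133.

[8] A. C. Aguilar, D. Binosi and J. Papavassiliou, arXiv:1004.2011.

[9] M. Q. Huber, arXiv:1602.02038; L. Corell, A. K. Cyrol, M. Mitter, J. M. Pawlowski and N. Strodthoff, arXiv:1803.10092.

[10] A. C. Aguilar, D. Binosi and J. Papavassiliou, arXiv:1107.3968; D. Binosi, arXiv:2603.15092.

[11] A. Eichhorn, H. Gies and J. M. Pawlowski, arXiv:1010.2153; J. Horak et al., arXiv:2201.09747.

[12] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).

[13] A. Roberts, arXiv:2601.11752.

[14] J. M. Cornwall and W.-S. Hou, Phys. Rev. D **34**, 585 (1986).

[15] M. Lavelle, Phys. Rev. D **44**, 26 (1991).

[16] A. Cucchieri, A. Maas and T. Mendes, arXiv:0803.1798.

[17] H. Amann, SIAM Rev. **18**, 620 (1976).
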